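\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem*{rema*}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\gro}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\group}[1]{\langle #1\rangle}
\newcommand{\normal}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Lifting solutions of equations in Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Coulon and Sela proved that the non-commuting solutions of a system of equations in a periodic quotient of a torsion-free hyperbolic group lift to that group, provided the exponent is odd and large and the system does not allow the extraction of roots.
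We give a short proof of their theorem.
For finite systems it is a direct argument on geodesic triangles, and it yields a critical exponent which is exponential in the length of the system.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $n$ be a positive integer.
Given a group $\Gamma$, we write $\Gamma^n$ for the subgroup generated by its $n$-th powers and call $\Gamma/\Gamma^n$ the \emph{$n$-periodic quotient} of $\Gamma$.
The periodic quotients of free groups are the free Burnside groups.
Novikov and Adian showed that they are infinite if the rank is at least two and $n$ is odd and large \cite{NA}.
Ol'shanski\u\i\ extended this to non-elementary, torsion-free, hyperbolic groups \cite{Ols}.
Delzant and Gromov later found the geometric proof on which this article relies \cite{DG}.

A system of equations in finitely many unknowns presents a finitely generated group $G$, and its solutions in a group are the morphisms from $G$ to that group.
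A morphism $G \to \Gamma/\Gamma^n$ \emph{lifts} if it is the composition of a morphism $G \to \Gamma$ with the projection.
Coulon and Sela asked when all morphisms lift for large odd $n$, and isolated the following obstruction \cite{CS}.

\begin{exam}[Roots]
If $n$ is odd, every element of an $n$-periodic quotient is a square.
The equation $x^2y^2=z^2$ therefore has non-commuting solutions in free Burnside groups.
It has none in a free group \cite{Lyn}.
\end{exam}

Following \cite{CS}, a \emph{root splitting} is a non-trivial amalgam $A \ast_C B$ in which $B$ is abelian and $C$ has finite index in $B$.
It is \emph{essential} unless $C$ is both a free factor of $A$ and isomorphic to $B$.
Our goal is a new proof of the main theorem of \cite{CS}.

\begin{theo}[Coulon--Sela, see Corollary~\ref{res: final}]
\label{res: main}
Let $\Gamma$ be a non-elementary, torsion-free, hyperbolic group.
Let $G$ be a finitely generated group such that no quotient of $G$ has an essential root splitting.
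Then there is $N$ such that, for all odd $n \geq N$, every morphism $G \to \Gamma/\Gamma^n$ with non-abelian image lifts to $\Gamma$.
\end{theo}

The original proof argues by contradiction and gives no value for $N$.
Ours gives one when $G$ is finitely presented.
Such a group always has a \emph{triangular} presentation, that is, a finite presentation whose relators are words of length three.

\begin{theo}[see Theorem~\ref{res: fp}]
\label{res: effective}
If in addition $G$ has a triangular presentation with $m$ relators, one can take $N = c\cdot 100^m$, where $c$ depends only on $\Gamma$.
\end{theo}

\begin{rema*}
Exponential growth cannot be avoided.
Suppose that $\Gamma$ is perfect, that $n$ is odd and large, and that $g$ is a generator of $\Gamma$ which survives in $\Gamma/\Gamma^n$.
The group $G = \Gamma/\normal{g^n}$ is perfect, so none of its quotients has a root splitting.
Repeated squaring gives it a triangular presentation with $O(\log n)$ relators.
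The projection $G \onto \Gamma/\Gamma^n$ does not lift, since $\Gamma$ is torsion-free.
\end{rema*}

\paragraph{Strategy.}
The group $\Gamma/\Gamma^n$ is a direct limit of hyperbolic groups $\Gamma_j$, where $\Gamma_{j+1}$ is obtained from $\Gamma_j$ by killing certain powers $g^n$.
We lift morphisms one step at a time.
Let $\hat\Gamma_j$ be the group obtained from $\Gamma_j$ by adjoining all real powers of these relators.
\begin{itemize}
\item If $G$ is \emph{any} finitely presented group and $n$ is large, every morphism $G \to \Gamma_{j+1}$ lifts to $\hat \Gamma_j$ (Proposition~\ref{res: extension}).
The proof rounds off the angles under which the edges of a presentation complex are seen from the cone points.
\item The group $\hat\Gamma_j$ acts on a simplicial tree whose vertex groups are abelian or conjugate to $\Gamma_j$.
In the absence of root splittings, a lift which is shortest for this action fixes a vertex, and can be conjugated into $\Gamma_j$.
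This proves Theorem~\ref{res: effective}.
\item If $G$ is not finitely presented, its finitely presented covers need not satisfy the hypothesis.
We then take a minimal counterexample and shorten morphisms in the same simplicial trees.
\end{itemize}

Coulon and Sela instead rescale the hyperbolic spaces on which the $\Gamma_j$ act; see also \cite{CSW}.
Their limit tree is not super-stable, and much of their work goes into its peripheral subtrees, which need a shortening argument of their own.
No such tree appears here.
We also dispense with thinness estimates, JSJ decompositions and descending chains of limit groups.
The first two steps use no real tree at all.
The third keeps three classical results that are also quoted in \cite{CS}: the equational noetherianity of $\Gamma$, the structure of super-stable actions on real trees, and the shortening of surface components.
No statement proved in \cite{CS} is used.
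We do not revisit the applications given there.

The closest precedent for the first step is due to Agol and Liu \cite{AL}.
They show that a morphism from a finitely presented group to a hyperbolic $3$-manifold group factors through a \emph{Dehn extension}, obtained by drilling a very short geodesic and adjoining a root of its meridian.
The group $\hat\Gamma_j$ is modelled on their construction, and Proposition~\ref{res: extension} is a coarse version of their theorem.
Controlling a morphism to a hyperbolic group by the number of triangles in a presentation goes back to Delzant \cite{Del}.
Shortening and adapted finitely presented covers are ideas of Rips and Sela \cite{RS,Sel09}; see also \cite{WR}.

\paragraph{Outline of the article.}
Section~\ref{sec: prelim} collects elementary facts about trees.
Section~\ref{sec: approx} lists the properties of the groups $\Gamma_j$ that we need; Appendix~\ref{sec: appendix} extracts them from the literature.
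The heart of the article is Section~\ref{sec: lifting}, which settles the finitely presented case.
Sections~\ref{sec: covers} and~\ref{sec: limit} prepare the general case, which is proved in Section~\ref{sec: theorems}.

\section{Preliminaries}
\label{sec: prelim}

Actions on simplicial trees have no inversions.
A morphism \emph{kills} a set if its kernel contains it.
A group is \emph{commutative transitive} if centralizers of non-trivial elements are abelian.
It is \emph{CSA} if its maximal abelian subgroups are malnormal.
A CSA group is commutative transitive, and its solvable subgroups are abelian.
Being CSA is expressed by universal sentences.

\subsection{Hyperbolic geometry}

Distances are written $|x-y|$, and $\gro xyc = \frac12(|x-c|+|y-c|-|x-y|)$ is the Gromov product.
A geodesic triangle maps onto its comparison tripod by a $1$-Lipschitz map which is isometric on each side.
The triangle is \emph{$1$-thin} if the fibres of this map have diameter at most $1$.
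In a geodesic space with $1$-thin triangles we have
\begin{equation}
\label{eqn: hyp}
\gro xzc \geq \min\{\gro xyc,\gro yzc\}-1
\quad\text{and}\quad
\gro xyc \leq d(c,[x,y]) \leq \gro xyc+1.
\end{equation}

\subsection{Root splittings}

A \emph{leaf} of a group is a decomposition $A \ast_C B$ where $B$ is abelian and $A \neq C \neq B$.
The hypothesis of Theorem~\ref{res: main} enters only through the next lemma.

\begin{lemm}
\label{res: leaf}
A finitely generated group with a leaf has a quotient with an essential root splitting.
\end{lemm}

\begin{proof}
The abelian group $B/C$ is a quotient of $A \ast_C B$, hence is finitely generated.
If it is finite, the leaf is a root splitting.
Otherwise $B = B_0 \oplus \Z$ with $C \subset B_0$, and we pass to the quotient $(A \ast_C B_0) \ast_{B_0} (B_0 \oplus \Z/2)$.
So we may assume that $A \ast_C B$ is a root splitting.
If it is not essential, then $A = A' \ast C$ with $A' \neq 1$.
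The group is then $A' \ast B$, and maps onto $A' \ast \Z/p$ for some prime $p$.
This is an essential root splitting over the trivial group.
\end{proof}

\begin{lemm}
\label{res: abelian vertex}
Let $L$ be a non-abelian group with no leaf, acting on a simplicial tree.
If a vertex stabilizer $L_v$ is abelian, it is generated by the stabilizers of the edges at $v$.
\end{lemm}

\begin{proof}
Let $C \subset L_v$ be the subgroup they generate.
Replace $L_v$ by $C$ in the quotient graph of groups, and let $A$ be the resulting fundamental group.
Then $L = A \ast_C L_v$.
As $L$ is not abelian, $A \neq C$.
Hence $C = L_v$.
\end{proof}

\subsection{Bending}

Let $L$ act on a simplicial tree $S$ with one orbit of edges.
Fix an oriented edge $[p,q]$ with stabilizer $C$, and put
\[
L[y] = \group{L,y \mid [y,c]=1,\ c \in C}.
\]
Follow the geodesic between two vertices $s$ and $s'$.
Record $\gamma y\gamma^{-1}$ for each edge crossed from $\gamma p$ to $\gamma q$, and its inverse for each edge crossed the other way.
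Let $\kappa(s,s') \in L[y]$ be the ordered product.
Then $\kappa(s,s')\kappa(s',s'') = \kappa(s,s'')$ and $\kappa(\gamma s,\gamma s') = \gamma\kappa(s,s')\gamma^{-1}$.
Hence
\[
b(\gamma) = \kappa(p,\gamma p)\,\gamma
\]
defines a morphism $b \colon L \to L[y]$, the \emph{bending} along $[p,q]$.
On the stabilizer of a vertex $s$ it is the conjugation by $\kappa(p,s)$.
In particular it is the identity on $C$.
For an amalgam it conjugates one factor by $y$, and for an HNN extension it multiplies the stable letter by $y$.
Thus bending by $y^{-1}$ undoes bending by $y$.
Substituting for $y$ a central element of $C$ gives a Dehn twist of $L$.

Suppose now that $L$ is a subgroup of a group $H$ acting on a real tree $T'$, and let $T$ be an $L$-invariant subtree.
An arc $I = [p,q]$ of $T$ is \emph{simplicial} if its interior is open in $T$, each element of $L$ either fixes $I$ pointwise or moves its interior off itself, and each segment of $T$ meets finitely many translates of this interior.
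Collapsing the components of the complement of these translates gives a tree $S$ as above, the splitting \emph{dual} to $I$.
If $y \in H$ centralizes $C$, the bending gives a morphism $b_y \colon L \to H$.

On the component corresponding to a vertex $s$ of $S$, let $f$ be the restriction of $\kappa(p,s) \in H$.
Extend $f$ affinely over the translates of $I$.
The resulting map $f \colon T \to T'$ is $b_y$-equivariant and sends $I$ onto $[p,yq]$.
It is $1$-Lipschitz if $|p-yq| \leq |p-q|$, which proves the following.

\begin{lemm}
\label{res: bending}
Let $o \in T$ and let $U$ be a finite family in $L$.
Assume that $|p-yq| \leq |p-q|$ and that $f$ is not isometric on $[o,uo]$ for some $u \in U$.
Then $\sum_{u \in U}|b_y(u)f(o)-f(o)| < \sum_{u \in U}|uo-o|$. \qed
\end{lemm}

\subsection{Root trees}

\begin{defi}
Let $R$ be a normal subgroup of a group $H$.
A \emph{root tree} for $(H,R)$ is a bipartite $H$-tree, with \emph{regular} vertices and \emph{root} vertices, such that the following holds.
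\begin{enumerate}
\item[(T1)] The stabilizer of a root vertex $v$ is abelian, and its intersection with $R$ acts transitively on the neighbours of $v$.
\item[(T2)] A non-trivial element of $H$ fixes at most one root vertex.
\end{enumerate}
If $h$ is a morphism to $H$ from a group with a finite generating family $U$, its \emph{length} $\ell(h)$ is the minimum of $\sum_{u \in U}|h(u)o-o|$ over all regular vertices $o$.
\end{defi}

\begin{lemm}
\label{res: folding}
Let $L \subset H$ be a finitely generated, non-abelian subgroup with no leaf, whose inclusion has positive length.
There are a root vertex $v$, an edge $e$ at $v$ with $L_e = L_v$, and an element $y \in R$ fixing $v$, such that the bending $b_y$ along $e$ is shorter than the inclusion.
\end{lemm}

\begin{proof}
By (T1), all edges at a root vertex $v$ have the same stabilizer.
By Lemma~\ref{res: abelian vertex}, $L_v$ therefore fixes all of them, so they lie in distinct $L$-orbits.
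Let $o$ realize the length.
Some segment $[o,uo]$ contains consecutive vertices $s,v,s'$ with $v$ a root vertex.
Take $e = [v,s']$, and choose $y \in R$ fixing $v$ with $ys' = s$.
The map $f$ fixes $s$ and sends $s'$ to $s$, so Lemma~\ref{res: bending} applies.
\end{proof}

\section{Approximation of periodic groups}
\label{sec: approx}

This section records the little we need to know about the construction of Delzant and Gromov.

\subsection{Fillings}

\begin{defi}
Let $M \geq 1$.
An epimorphism $\pi \colon \Lambda \onto \bar\Lambda$ with kernel $K$ is an \emph{$(M,n)$-filling} if $\Lambda$ acts by isometries on a length space $\dot X$, preserving a set $\mathcal C$ of \emph{cone points}, with the following properties.
We write $\bar X = \dot X/K$ and $\bar{\mathcal C} = \mathcal C/K$.
For a cone point $c$ of either space, $A(c)$ is the annulus $\{x : 10 \leq |x-c| \leq 1000\}$.
\begin{enumerate}
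\item[(F1)] The space $\bar X$ is geodesic, with $1$-thin triangles.
Distinct cone points are at least $10^4$ apart.
Some point $o \in \bar X$ is at distance at least $1000$ from $\bar{\mathcal C}$.
\item[(F2)] The group $K$ acts freely on $\dot X \setminus \mathcal C$, and the projection onto $\bar X \setminus \bar{\mathcal C}$ is a locally isometric covering.
A non-trivial element of $K$ moves each point at distance at least $10$ from $\mathcal C$ by at least $10$.
\item[(F3)] The stabilizer of $c \in \mathcal C$ is an infinite cyclic group $\group g$, which meets $K$ in $\group{g^n}$.
Stabilizers of distinct cone points intersect trivially.
\item[(F4)] For such $c$ and $g$ there is a function $\alpha \colon A(c) \to \R$ with $\alpha(gx) = \alpha(x)+1$, such that $|\alpha(x)-\alpha(x')| \leq M$ whenever $x$ and $x'$ are joined in $A(c)$ by a path of length at most $1000$.
\end{enumerate}
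\end{defi}

\begin{theo}[see Appendix~\ref{sec: appendix}]
\label{res: approx}
Let $\Gamma$ be a non-elementary, torsion-free, hyperbolic group.
There are $M$ and $N_0$ such that, for every odd $n \geq N_0$, the group $\Gamma/\Gamma^n$ is the direct limit of a sequence
\[
\Gamma = \Gamma_0 \onto \Gamma_1 \onto \Gamma_2 \onto \cdots
\]
of CSA groups with no involution, in which every arrow is an $(M,n)$-filling.
\end{theo}

We fix $\Gamma$, $M$, $N_0$ and one such sequence for each $n$.
We call its terms the \emph{approximations of exponent $n$}.

\subsection{Dehn extensions}

Let $\pi \colon \Lambda \onto \bar\Lambda$ be an $(M,n)$-filling.
Choose one cone point $c$ in each $\Lambda$-orbit, with $g$ and $\alpha$ as in (F4).
Let $B$ be the quotient of $\group g \times \R$ which identifies $g^n$ with $1 \in \R$.
We write $r^t \in B$ for the image of $t \in \R$, so that $r^1 = g^n$.
The \emph{Dehn extension} $\hat\Lambda$ is obtained by amalgamating each of these groups $B$ to $\Lambda$ along the corresponding $\group g$.
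Killing all the $r^t$ extends $\pi$ to a morphism $\hat\pi \colon \hat\Lambda \onto \bar\Lambda$, whose kernel we call $R$.

\begin{lemm}
\label{res: root tree}
The Bass--Serre tree of $\hat\Lambda$ is a root tree for $(\hat\Lambda,R)$.
A morphism of length zero is conjugate into $\Lambda$ by an element of $R$.
If $\Lambda$ is commutative transitive, so is $\hat\Lambda$.
\end{lemm}

\begin{proof}
The regular vertices are the cosets of $\Lambda$.
Since $\hat\Lambda = R\Lambda$, they form one $R$-orbit.
Axiom (T1) holds because the $r^t$ act transitively on $B/\group g$.
The edges at the vertex $\Lambda$ are indexed by $\mathcal C$, so (T2) follows from (F3).

Let $\gamma \neq 1$.
If $\gamma$ fixes a root vertex, so does its centralizer, by (T2).
If its only fixed vertex is regular, its centralizer lies in a conjugate of $\Lambda$.
If it is hyperbolic, its centralizer acts on its axis by translations, and faithfully by (T2).
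In each case the centralizer is abelian.
\end{proof}

\section{Lifting morphisms}
\label{sec: lifting}

The goal of this section is the following statement, in which root splittings play no role.

\begin{prop}
\label{res: extension}
Let $\pi \colon \Lambda \onto \bar\Lambda$ be an $(M,n)$-filling, and let $G$ have a triangular presentation with $m$ relators.
If $n \geq 10^5 \cdot 100^m M$, then every morphism $\psi \colon G \to \bar\Lambda$ is of the form $\hat\pi \circ h$ for some morphism $h \colon G \to \hat\Lambda$.
\end{prop}

Put $\epsilon = M/n$, and write $\|t\|$ for the distance from $t$ to $\Z$.
Let $P$ be the universal cover of the presentation complex.
Its vertex set is $G$, and we place the vertex $\gamma$ at the point $\psi(\gamma)o$ of $\bar X$.
Since $G$ acts freely on the cells of $P$, we can map the edges equivariantly to geodesics.

\subsection{Angle cocycles}

Let $c \in \mathcal C$ be one of the chosen cone points and $\bar c$ its image.
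By (F1) and (F3), $A(\bar c) = A(c)/\group{g^n}$.
Hence $\theta = \alpha/n$ induces a function $A(\bar c) \to \R/\Z$, which the stabilizer of $\bar c$ shifts by constants.
The differences $\theta(x')-\theta(x)$ can thus be transported equivariantly to every cone point $c$ of $\bar X$.
We denote them by $\angle_c(x,x') \in \R/\Z$.
By (F4),
\begin{equation}
\label{eqn: angle}
\|\angle_c(x,x')\| \leq \epsilon \quad \text{if $x,x'$ are joined in $A(c)$ by a path of length at most $1000$.}
\end{equation}

For $c \in \bar{\mathcal C}$ and $\gamma \in G$, choose equivariantly a geodesic from $c$ to $\psi(\gamma)o$.
Let $x_c(\gamma)$ be its point at distance $20$ from $c$.
Define the \emph{angle} and the \emph{weight} of a pair of vertices by
\[
a_c(\gamma,\gamma') = \angle_c\big(x_c(\gamma),x_c(\gamma')\big)
\quad\text{and}\quad
w_c(\gamma,\gamma') = 2^{(20-\gro{\psi(\gamma)o}{\psi(\gamma')o}c)/2}.
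\]
The pair is \emph{close at $c$} if its weight is at most $1$.
In that case $|x_c(\gamma)-x_c(\gamma')| \leq 1$, so $a_c(\gamma,\gamma')$ has a real representative $\tilde a_c(\gamma,\gamma')$ in $[-\epsilon,\epsilon]$.

A triangle may run past arbitrarily many cone points.
We first correct the angles so that their errors become summable.

\begin{lemm}
\label{res: regular}
There are $G$-invariant numbers $u_c(\gamma) \in [-\epsilon,0]$ such that the cocycle $a'_c(\gamma,\gamma') = a_c(\gamma,\gamma')+u_c(\gamma')-u_c(\gamma)$ satisfies $\|a'_c\| \leq 4\epsilon w_c$ on close pairs.
\end{lemm}

\begin{proof}
We omit $c$, and begin with Frink's inequality \cite{Fri}: if the steps of a chain $\gamma_0,\dots,\gamma_k$ with $k \geq 1$ have total weight $s$, then $w(\gamma_0,\gamma_k) \leq 2s$.
Indeed, some step splits the chain into two parts of total weight at most $s/2$.
By induction, the ends of each non-empty part form a pair of weight at most $s$.
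We conclude by applying twice the inequality $w(\gamma,\gamma'') \leq \sqrt2\max\{w(\gamma,\gamma'),w(\gamma',\gamma'')\}$, which follows from (\ref{eqn: hyp}).

The \emph{cost} of a chain with close steps is the sum of $\tilde a+4\epsilon w$ over its steps.
Let $u(\gamma)$ be the infimal cost of such chains starting at $\gamma$, including the chain with no step.
In a chain of total weight at most $1/2$, all terms are pairwise close.
As $3\epsilon<1$, the function $\tilde a$ is additive on them, so its sum along the chain is at least $-\epsilon$.
Cut an arbitrary chain into consecutive blocks, ending each block as soon as its total weight exceeds $1/2$.
Each complete block costs at least $-2\epsilon+4\epsilon/2 = 0$, and the remainder costs at least $-\epsilon$.
Hence $-\epsilon \leq u \leq 0$.

For a close pair we have $u(\gamma) \leq \tilde a(\gamma,\gamma')+4\epsilon w(\gamma,\gamma')+u(\gamma')$.
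This inequality and the symmetric one give the result.
\end{proof}

Next we round off the angles, keeping the cocycle relation exact.

\begin{lemm}
\label{res: rounding}
There are $G$-invariant elements $d_c(e) \in \R/\Z$, indexed by the cone points $c$ of $\bar X$ and the oriented edges $e$ of $P$, with the following properties.
\begin{enumerate}
\item Reversing $e$ changes the sign of $d_c(e)$, and $d_c$ sums to zero around each triangle.
\item If the endpoints of $e$ are close at $c$, then $d_c(e) = 0$.
\item $\|d_c(e)-a_c(e)\| \leq 1/100$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix one triangle $\Delta$ in each of the $m$ orbits.
A pair $(\Delta,c)$ is \emph{distant} if all three sides of $\Delta$ are close at $c$, \emph{central} if none is, and \emph{lateral} otherwise.
Represent the values of $a'_c$ around $\Delta$ by real numbers $t_1,t_2,t_3$ with sum zero, where $t_3$ belongs to a side of least weight and $|t_3| \leq 1/2$.

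We claim that each $\Delta$ belongs to at most one central pair, and that the sum of $|t_3|$ over its lateral pairs is at most $48\epsilon$.
If $(\Delta,c)$ is not distant, then by (\ref{eqn: hyp}) the point $c$ is within $21$ of a point $p$ on some side.
Suppose that $p$ lies over the leg of the tripod ending at the vertex $x$, at distance $\lambda$ from the centre.
The Gromov product of the two other vertices is at least $\lambda$ at $p$, hence at least $\lambda-21$ at $c$.
So the side opposite to $x$ has weight at most $2^{(41-\lambda)/2}$.
For a central pair this forces $\lambda<41$, which by (F1) happens for at most one $c$.
The triangle consists of six half-sides.
Distinct cone points assigned to the same half-side have values of $\lambda$ at least $10^4-42$ apart.
The least weights of the lateral pairs thus sum to at most $2$ on each half-side, and the claim follows from Lemma~\ref{res: regular}.

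The central pairs involve at most $3m$ numbers $t_i$.
Applying Dirichlet's theorem to the numbers $100t_i$, we find an integer $q$ with $100 \leq q \leq 100\cdot 64^m$ such that $\|qt_i\| \leq 1/4$ for all of them.
Our bound on $n$ gives $4\epsilon q<1/4$ and $48m\epsilon q<1/4$.
For each lateral pair, consider the image under $\|\cdot\|$ of the interval between $qt_1$ and $qt_1+qt_3$.
These images have total measure less than $1/4$, so some $s \in (1/4,1/2)$ avoids them all.

Let $\rho(t)$ be the integer nearest to $t$ if $\|t\|<s$, and the nearest element of $\frac12+\Z$ otherwise.
The function $\rho$ is odd and commutes with integer translations.
Hence
\[
d_c(e) = \frac 1q\,\rho\big(q\,a'_c(e)\big)
\]
is well defined in $\R/\Z$, invariant, and odd in $e$.
Point~2 holds since $4\epsilon q<1/4$.
Point~3 holds since $1/(2q)+\epsilon \leq 1/100$.

It remains to sum around $\Delta$.
For a distant pair all terms vanish.
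For a central pair, the $\rho(qt_i)$ are integers whose sum is within $3/4$ of zero.
For a lateral pair, $\rho(qt_3) = 0$ and $\rho(-qt_2) = \rho(qt_1+qt_3) = \rho(qt_1)$ by the choice of $s$.
\end{proof}

\subsection{Proof of Proposition~\ref{res: extension}}

\paragraph{A covering space.}
Let $\hat X = \hat\Lambda \times_\Lambda (\dot X \setminus \mathcal C)$.
This is a disjoint union of copies of $\dot X \setminus \mathcal C$, on which $\hat\Lambda$ acts.
It covers $\bar X \setminus \bar{\mathcal C}$, and $R$ acts simply transitively on each fibre.
A path avoiding the cone points defines a \emph{transport} between the fibres over its endpoints.

Let $c \in \mathcal C$ be a chosen cone point, and put $\hat A = B\cdot A(c) \subset \hat X$.
Since $\theta(g^nx) = \theta(x)+1$, the formula $\hat\theta(r^tx) = t+\theta(x)$ defines a real function on $\hat A$.
Together with the projection, it identifies the set $\hat A$ with $A(\bar c) \times \R$, and $B$ shifts it by constants.
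The translates of the sets $\hat A$, which we call \emph{sheets}, partition the preimage of the annuli.
Each sheet thus has a real coordinate, defined up to a constant.

Given $p,p'$ in an annulus $A(c)$ of $\bar X$ and $t \in \R$, the \emph{jump of size $t$} is the map from the fibre over $p$ to the fibre over $p'$ which preserves each sheet and adds $t$ to the coordinate.
Jumps are $\hat\Lambda$-equivariant, their sizes add under composition, and the jump of size zero from $p$ to $p$ is the identity.
By (F4), the transport along a path of length at most $1000$ in $A(c)$ is a jump whose size represents $\angle_c(p,p')$ and lies in $[-\epsilon,\epsilon]$.

\paragraph{Transport along an edge.}
Let $e$ be an edge of $P$ from $\gamma$ to $\gamma'$.
If its geodesic stays at distance more than $21$ from a cone point $c$, then $d_c(e) = 0$ by (\ref{eqn: hyp}).
Otherwise let $p$ and $p'$ be its first and last points at distance $21$ from $c$.
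By (\ref{eqn: hyp}), $\gro{\psi(\gamma)o}pc \geq 20$.
Hence $p$ is joined to $x_c(\gamma)$ by a path of length at most $2$ in $A(c)$.
The same holds for $p'$ and $x_c(\gamma')$.
By (\ref{eqn: angle}) and Lemma~\ref{res: rounding}, the class
\[
\angle_c(p,p')-d_c(e)
\]
has a representative $t$ with $|t| \leq 1/50$.
We replace the segment $[p,p']$ by the jump of size $t$.
These segments are disjoint for distinct $c$.
Composing the jumps with the transports along the rest of the geodesic, we get an equivariant transport along $e$.
Reversing $e$ inverts it.

\paragraph{Transport around a triangle.}
We show that the transport around a triangle $\Delta$ is trivial.
For each cone point $c$ at which a side jumps, let $\tau_c$ be the convex hull, in the tripod, of the images of the segments replaced at $c$.
It has diameter at most $42$, and the points above it are within $70$ of $c$.
In particular the $\tau_c$ are far apart.

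Cut the tripod at finitely many points, avoiding the centre, the endpoints and the $\tau_c$.
We can do so in such a way that each piece is either \emph{small}, meaning that it has diameter at most $1$ and misses every $\tau_c$, or lies in the $1$-neighbourhood of some $\tau_c$ and contains it.
Join the two preimages of each cut point by a geodesic rung.
A rung has length at most $1$ and stays at distance at least $20$ from $\bar{\mathcal C}$.
Each piece now determines a loop made of at most three rungs and one segment from each side.
It suffices to treat these loops.

The loop of a small piece has no jump and has length at most $6$, so its transport is trivial by (F2).
The loop of the piece containing $\tau_c$ consists of at most three jumps and at most nine paths in $A(c)$, each of length at most $44$.
Its transport is therefore a jump from a point to itself, of some size $t$ with $|t| \leq 3/50+9\epsilon<1$.
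The angles $\angle_c$ cancel around the loop, and $d_c$ vanishes on the sides which do not jump at $c$.
Hence $t \equiv -\sum_{e \subset \partial\Delta} d_c(e) = 0$ modulo $1$.
So $t = 0$.

\paragraph{Conclusion.}
As $P$ is simply connected, the transport $\mathcal T(\gamma,\gamma')$ between two vertices does not depend on the edge path.
Fix $\hat o$ above $o$.
Let $h(\gamma)$ be the unique preimage of $\psi(\gamma)$ in $\hat\Lambda$ which sends $\hat o$ to $\mathcal T(1,\gamma)\hat o$.
By equivariance,
\[
h(\gamma)h(\gamma')\hat o = h(\gamma)\mathcal T(1,\gamma')\hat o = \mathcal T(\gamma,\gamma\gamma')h(\gamma)\hat o = \mathcal T(1,\gamma\gamma')\hat o.
\]
Thus $h$ is a morphism, and $\hat\pi \circ h = \psi$. \qed

\subsection{Finitely presented groups}

\begin{theo}
\label{res: fp}
Let $G$ have a triangular presentation with $m$ relators, and assume that no quotient of $G$ has an essential root splitting.
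If $n \geq \max\{N_0,\,10^5\cdot 100^mM\}$ is odd, every morphism $G \to \Gamma/\Gamma^n$ with non-abelian image lifts to $\Gamma$.
\end{theo}

\begin{proof}
The morphism lifts to some approximation $\Gamma_j$, since $G$ is finitely presented.
So it suffices to lift to $\Gamma_{j-1}$ a morphism $\psi \colon G \to \Gamma_j$ with non-abelian image.
By Proposition~\ref{res: extension}, $\psi$ lifts to the Dehn extension $\hat\Gamma_{j-1}$.
Take a lift $h$ of minimal length.
Its image has no leaf, by Lemma~\ref{res: leaf}.
If $\ell(h)>0$, Lemma~\ref{res: folding} gives a shorter morphism $b_y \circ h$, which still lifts $\psi$ because $y \in R$.
Hence $\ell(h) = 0$, and Lemma~\ref{res: root tree} provides a lift with values in $\Gamma_{j-1}$.
\end{proof}

\section{Covers of marked groups}
\label{sec: covers}

From now on $F$ is the free group on a finite set $U$.
In this section $\eta \colon F \onto L$ is an epimorphism onto a CSA group.
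We build finitely presented covers of $L$ on which finitely many prescribed bendings make sense.

Consider the triples $(C,b,z)$, where $b$ is the bending along an edge whose stabilizer $C$ is a maximal abelian subgroup of $L$, and $z \in F$ maps to a non-trivial element of $C$.
There are only countably many, since $z$ determines $C$ and $L$ is finitely generated.
Enumerate them as $(C_i,b_i,z_i)$, and let $S_i$ be a tree defining $b_i$.
As $C_i$ is malnormal, a non-trivial element of $L$ fixes at most one edge of $S_i$.

For $u \in U$, lift $b_i(\eta(u))$ to a word in $F \ast \group y$ which reduces to $u$ when $y$ is deleted.
Given a morphism $h \colon F \to H$ and $y \in H$, evaluating these words defines a morphism $h^{i,y} \colon F \to H$.

\begin{prop}
\label{res: covers}
For every $k$ there is a finite set $V \subset F \setminus \ker\eta$ such that each finite subset of $\ker\eta$ lies in a finite set $W \subset \ker\eta$ with the following property.
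Let $h \colon F \to H$ be a morphism to a commutative transitive group, which kills $W$ and no element of $V$.
Let $i \leq k$, and let $y \in H$ commute with $h(z_i)$.
Then $h' = h^{i,y}$ kills $W$.
Moreover $h'(z_i) = h(z_i)$ and $(h')^{i,y^{-1}} = h$.
\end{prop}

The proof uses a presentation of $L$ adapted to $S_1,\dots,S_k$.

\begin{lemm}
\label{res: presentation}
The group $L$ has a presentation of the following form.
The generators are a finite set $Y$ and disjoint copies of finitely many subgroups $E_j$, each fixing a vertex in each of $S_1,\dots,S_k$.
The relations are:
\begin{enumerate}
\item[(R1)] finitely many words;
\item[(R2)] all the relations of each $E_j$;
\item[(R3)] finitely many families $wcw^{-1} = c'$, where $w$ is a fixed word, $c$ runs over a non-trivial abelian subgroup of some $E_j$, and $c \mapsto c'$ is an isomorphism onto a subgroup of some $E_{j'}$.
\end{enumerate}
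Call a set of generators \emph{closed} if it contains $Y$, meets each $E_j$ in a subgroup, and contains $c$ exactly when it contains $c'$ in each relation (R3).
There is a finite set $Z_0$ of generators such that the only closed set containing $Z_0$ is the set of all generators.
\end{lemm}

\begin{proof}
Call a subgroup of $L$ \emph{large} if it is maximal abelian and not finitely generated.
Call it \emph{saturated} if it contains the centralizer of each of its non-trivial elements.
Let $Q$ be a saturated subgroup, generated by a finite set and finitely many large subgroups.
We show by induction on $k$ that $Q$ has a presentation as above, with $E_j \subset Q$, and such that:
\begin{enumerate}
\item[(a)] each large subgroup contained in $Q$ is conjugate in $Q$ into some $E_j$;
\item[(b)] for some finite set $Z_0$, every closed set $Z \supset Z_0$ satisfies $\group Z \cap E_j = Z \cap E_j$ for all $j$.
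\end{enumerate}
The lemma follows by taking $Q = L$ and enlarging $Z_0$ to a generating set.
For $k = 0$, take $E_1 = Q$.

Let $k \geq 1$.
The fixed set in $S_k$ of a non-trivial element is empty, a vertex or an edge, so its centralizer fixes this set pointwise.
Hence vertex stabilizers are saturated, and non-cyclic abelian subgroups fix a vertex.
It follows that $Q$ preserves a subtree with finite quotient, and splits as a finite graph of groups.
The vertex groups $Q_v$ are saturated.
The edge groups are trivial or maximal abelian, hence finitely generated or large.
Each $Q_v$ is generated by a finite set, the incident edge groups, and finitely many conjugates of the large subgroups used to generate $Q$ \cite[Lemma~1.12]{Gui}.
So the induction hypothesis applies to $Q_v$.

Combine the presentations of the $Q_v$, adding the stable letters to $Y$.
A finitely generated edge group contributes finitely many relations.
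By (a), a large edge group is conjugate on each side into some $E_j$, so it contributes one family (R3).
Property (a) persists, since large subgroups fix vertices.

For (b), let $Z_0$ contain the sets given by the $Q_v$, the letters of the conjugators just used, and the letters of the new relations (R1).
Let $Z \supset Z_0$ be closed, and let $Q'_v$ be generated by the part of $Z$ belonging to $Q_v$.
By induction $Q'_v \cap E_j = Z \cap E_j$ whenever $E_j$ belongs to $Q_v$.
For each edge, the groups $Q'_v$ at its two ends therefore have the same preimage in the edge group.
Indeed, both preimages are the whole edge group if it is finitely generated, and they agree by closedness if it is large.
The normal form theorem now gives $\group Z \cap Q_v = Q'_v$, whence (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{res: covers}]
Take the presentation of Lemma~\ref{res: presentation}, and enlarge $Z_0$ to contain $Y$ and the letters of the words $w$.
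Express each $u \in U$ as a word in the generators.
In each family (R3), fix one element $c_0 \neq 1$ among the $c$, and a word $v_0 \in F$ representing it.
Let $V$ consist of the words $v_0$ and of $z_1,\dots,z_k$.

For $i \leq k$, the bending $b_i$ acts on $E_j$ as a conjugation, by a word $\zeta_j$ say.
Let $\beta_i$ be the substitution which sends $e \in E_j$ to $\zeta_je\zeta_j^{-1}$, and each letter of $Y$ to a fixed word for its image under $b_i$.
The following finitely many identities hold in the corresponding group $L[y]$.
\begin{enumerate}
\item[(I1)] The substitution $\beta_i$ sends the words (R1) to $1$.
\item[(I2)] For each family (R3), the word $t = w^{-1}\zeta_{j'}^{-1}\beta_i(w)\zeta_j$ commutes with $c_0$.
\item[(I3)] On $U$, the substitution $\beta_i$ agrees with the words defining $h^{i,y}$.
\item[(I4)] Bending fixes $z_i$, and bending by $y$ and then by $y^{-1}$ fixes $U$.
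\end{enumerate}
They follow from finitely many relations of $L$ and finitely many relations $[y,x] = 1$ with $x \in C_i$.

Choose a finite part of the presentation containing these relations of $L$, for all $i \leq k$.
Take it large enough to imply that the given finite subset of $\ker\eta$ is trivial, that each of the above $x$ commutes with $z_i$, that $c_0 = v_0$, and that each element of $Z_0$ is a word in $U$.
Every generator is obtained from $Z_0$ in finitely many steps, each using one relation (R2) or (R3) to express a new generator in terms of earlier ones.
Add these steps, with their intermediate generators, for all the generators retained so far.
Finally add the relation $[c,c_0] = 1$, which has type (R2), for each retained relation $wcw^{-1} = c'$.
The resulting finitely presented group is generated by $U$.
It is therefore $F/\normal W$ for a finite set $W \subset \ker\eta$, which we can take to contain the given subset.

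Let $h$ and $y$ be as in the statement.
By commutative transitivity, $y$ commutes with each $h(x)$, so (I1)--(I4) hold in $H$.
Evaluate $\beta_i$ in $H$.
It preserves (R1) by (I1), and (R2) because it conjugates $E_j$.
By (I2) and commutative transitivity, the value of $t$ commutes with each retained $h(c)$.
This says exactly that the retained relations (R3) are preserved.
So $\beta_i$ defines a morphism on $F/\normal W$, which is $h'$ by (I3).
The last assertions are (I4).
\end{proof}

\section{Action on a limit tree}
\label{sec: limit}

We keep the notation of Section~\ref{sec: covers}.
Suppose that $(H,R)$ has a root tree, and let $h \colon F \to H$ be a morphism.
Passing from $h$ to $h^{i,y}$ is a \emph{twist of index $i$} if $y$ is a power of $h(z_i)$.
It is a \emph{fold of index $i$} if $y$ lies in $R$ and commutes with $h(z_i)$.
A sequence of morphisms defined on $F$ \emph{converges} to $\eta$ if each element of $\ker\eta$ is killed by all but finitely many terms, and each other element by only finitely many.

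\begin{prop}[Shortening argument]
\label{res: shortening}
Assume that the CSA group $L$ is non-abelian and freely indecomposable, with no involution and no leaf.
Let $h_k \colon F \to H_k$ be morphisms of positive length converging to $\eta$, where $(H_k,R_k)$ has a root tree $T_k$.
Then there is $i_0$ such that, for infinitely many $k$, finitely many twists and folds of index at most $i_0$ turn $h_k$ into a shorter morphism.
\end{prop}

We use two classical results.
In a graph of actions, vertex trees $Y_v$ indexed by the vertices of a simplicial tree, the \emph{skeleton}, are glued at attaching points indexed by its edges.

\begin{theo}[Sela \cite{Sel97}, Guirardel {\cite[Theorem~5.1]{Gui}}]
\label{res: rips}
Let a finitely generated group act minimally and non-trivially on a real tree.
Assume that tripod stabilizers are trivial, and that an arc with non-trivial stabilizer has the same stabilizer as all its subarcs.
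Then either the group splits over the trivial group, or the tree is a graph of actions in which each vertex action is
\begin{itemize}
\item simplicial, or
\item axial: $Y_v$ is a line and the orbits are dense, or
\item of Seifert type: modulo its kernel, it is dual to an arational measured foliation on a compact $2$-orbifold.
\end{itemize}
\end{theo}

\begin{prop}[Rips--Sela {\cite[Section~5]{RS}}, Weidmann--Reinfeldt {\cite[Section~5.2]{WR}}]
\label{res: surface}
Let $Y$ be the tree dual to an arational measured foliation on a compact hyperbolic $2$-orbifold $\Sigma$ with only conical singularities.
There are automorphisms $\sigma_l$ of $\pi_1(\Sigma)$ induced by homeomorphisms, and points $q_l \in Y$, such that $|\sigma_l(\gamma)q_l-q_l| \to 0$ for every $\gamma \in \pi_1(\Sigma)$.
\end{prop}

The rest of the section proves Proposition~\ref{res: shortening}.
Fix a non-principal ultrafilter $\omega$.
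Put $\ell_k = \ell(h_k)$, and let $o_k$ be a regular vertex realizing this length.

\subsection{Bounded lengths}

Suppose that $\lim_\omega \ell_k$ is finite.
Let $T_\omega$ be the ultralimit of $(T_k,o_k)$, without rescaling.
Let $H_\omega$ be the group of $\omega$-classes of sequences moving $o_k$ by a bounded amount, and let $R_\omega$ consist of those with terms in $R_k$.
Then $T_\omega$ is a root tree for $(H_\omega,R_\omega)$.
The sequence $(h_k)$ embeds $L$ in $H_\omega$, with length $\lim_\omega\ell_k>0$.

Lemma~\ref{res: folding} gives a root vertex $v = (v_k)$, an edge $e$ and an element $y = (y_k)$ such that $b_y$ is shorter than this embedding.
The splitting dual to $e$ is non-trivial, for otherwise $b_y$ would be conjugate to the embedding.
Hence $L_e = L_v$ is non-trivial, and it is maximal abelian by (T2).
The bending is thus some $b_i$.
For $\omega$-almost every $k$, both $y_k$ and $h_k(z_i)$ fix $v_k$, so they commute.
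Then $h_k^{i,y_k}$ is a fold of $h_k$, and is shorter.

\subsection{Unbounded lengths}

Suppose now that $\lim_\omega\ell_k = \infty$.
Let $(T_\omega,o)$ be the ultralimit of the trees $(T_k,o_k)$ rescaled by $1/\ell_k$.
Let $H_\omega$ be the group of classes of sequences moving $o_k$ by $O(\ell_k)$.
Again $L$ embeds in $H_\omega$.
Each point of $T_k$ is within $1$ of a regular vertex.
Hence the total displacement $\sum_{u \in U}|up-p|$ is at least $1$ for all $p \in T_\omega$, with equality at $o$.
In particular $L$ fixes no point, and $o$ lies in its minimal subtree $T$.
For the same reason, it suffices to find twists of bounded index such that the limit of the twisted morphisms has total displacement less than $1$ at some point.

Let $\gamma \in L \setminus \{1\}$ fix an arc of $T_\omega$.
By (T2), non-trivial elements of $H_k$ have fixed sets of diameter at most $2$.
So $h_k(\gamma)$ is hyperbolic, with translation length $o(\ell_k)$, and the fixed set of $\gamma$ is a line, the limit of the axes.
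If two such elements fix a common arc, their axes in $T_k$ overlap on a length comparable to $\ell_k$.
Their commutator then fixes a long segment of $T_k$ and is trivial, so they have the same axis and fix the same line.
Thus arc stabilizers are abelian, and Theorem~\ref{res: rips} decomposes $T$ as a graph of actions.
We take its skeleton to be minimal, so its edge groups are non-trivial.

\paragraph{Axial components.}
Suppose that a non-simplicial vertex tree $Y_v$ is a line.
The group $L_v$ is an extension of an abelian group by a group of isometries of $\R$.
It is solvable, hence abelian.
Having dense orbits, it acts by translations, so the incident edge groups lie in the kernel of its action.
This contradicts Lemma~\ref{res: abelian vertex}.

\paragraph{Seifert type components.}
Suppose that some $Y_v$ has Seifert type.
It contains a tripod, so $L_v$ acts faithfully and is the group of a hyperbolic orbifold $\Sigma$.
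As $L$ has no involution, the singularities of $\Sigma$ are cone points of odd order.
The incident edge groups lie in cone point groups or boundary groups, and each fixes only its attaching point in $Y_v$.
Hence any splitting of $L_v$ along a simple closed curve refines the skeleton.
A M\"obius band in $\Sigma$ would give a leaf, so $\Sigma$ is orientable.

An essential, non-peripheral, simple closed curve generates a maximal cyclic subgroup of $L_v$, which has an axis in $Y_v$.
Its centralizer in $L$ preserves this axis, hence lies in $L_v$.
The subgroup is therefore maximal abelian in $L$, and the Dehn twist along the curve is the limit of twists of a fixed index.
Dehn twists generate a subgroup of finite index in the mapping class group of $\Sigma$ \cite[Chapter~4]{FM}.
After extracting a subsequence and composing on the right with a fixed automorphism, we may assume that the $\sigma_l$ of Proposition~\ref{res: surface} are products of Dehn twists.
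Let $\alpha_l$ be the corresponding products of Dehn twists of $L$.
We claim that the total displacement of $\alpha_l(U)$ is less than $1$ at some point, for large $l$.

Write $u \in U$ as a reduced loop $g_0e_1g_1\cdots e_sg_s$ in the quotient graph of groups, based at a vertex whose tree contains $o$.
Then $|uo-o|$ is the sum of the distances $|p_e-g_ip_{e'}|$, measured in the vertex trees.
Here $p_e$ and $p_{e'}$ are the attaching points of the edges before and after $g_i$, replaced by $o$ at the two ends.
On each incident edge group $L_e$, the automorphism $\sigma_l$ is the conjugation by some $t_e \in L_v$.
Up to an inner automorphism, $\alpha_l$ replaces each $g_i$ read at $v$ by $t_e^{-1}\sigma_l(g_i)t_{e'}$ and leaves the other letters unchanged.
The terms of the sum read at $v$ become
\[
|t_ep_e-\sigma_l(g_i)t_{e'}p_{e'}|.
\]
If the base vertex is $v$, we use $q_l$ in place of $o$, with no conjugator at the two ends.
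For $c \in L_e \setminus \{1\}$, the only fixed point of $\sigma_l(c)$ in $Y_v$ is $t_ep_e$, so $2|t_ep_e-q_l| = |\sigma_l(c)q_l-q_l| \to 0$.
Hence all these terms tend to zero, while the others are unchanged.
Since $T$ is minimal, at least one of them was positive.
This proves the claim, and the proposition in this case.

\paragraph{Simplicial components.}
In the remaining case all vertex actions are simplicial, so some segment $[o,uo]$ contains a simplicial arc $I = [p,q]$.
The dual splitting $S$ is non-trivial.
Hence the stabilizer $C$ of $I$ is non-trivial, and its fixed set in $T_\omega$ is a line $D$.
The maximal abelian subgroup $\bar C$ containing $C$ acts on $D$ by translations, with kernel $C$.

We claim that $\bar C = C$.
Otherwise $D$ lies in $T$, and maps to a line of $S$ whose translates partition the edges of $S$.
Replace each of these translates by the cone over its vertex set.
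In the resulting tree, one apex has stabilizer $\bar C$, which is the normalizer of $C$, and its edges have stabilizer $C$.
This contradicts Lemma~\ref{res: abelian vertex}.

The bending along $I$ is thus some $b_i$.
The element $h_k(z_i)$ translates by $o(\ell_k)$ along an axis converging to $D$.
Suitable powers $y_k$ of it therefore define $y \in H_\omega$ with $yq = p$.
The twisted morphisms $h_k^{i,y_k}$ have limit $b_y$.
The map $f$ collapses $I$, and Lemma~\ref{res: bending} completes the proof. \qed

\section{Lifting theorems}
\label{sec: theorems}

We use the equational noetherianity of $\Gamma$, due to Sela \cite[Theorem~1.22]{Sel09}: for every epimorphism $\eta \colon F \onto L$, there is a finite subset of $\ker\eta$ such that any morphism $F \to \Gamma$ killing it factors through $\eta$.

\begin{defi}
Let $\eta \colon F \onto L$ be an epimorphism.
A morphism from $F$ to an approximation $\Gamma_j$ \emph{lifts through $L$} if it is a composition $F \onto L \to \Gamma \onto \Gamma_j$.
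It is \emph{bad} if it has non-abelian image and does not lift through $L$.
The group $L$ is \emph{good} if there are a finite set $W \subset \ker\eta$ and $N \geq N_0$ such that no bad morphism of exponent at least $N$ kills $W$.
\end{defi}

Goodness does not depend on $\eta$.
Indeed, given another epimorphism $F' \onto L$, choose morphisms $a \colon F \to F'$ and $a' \colon F' \to F$ over $L$.
Let $W'$ consist of $a(W)$ and the elements $aa'(u)u^{-1}$, for $u$ in a basis of $F'$.
If $\psi$ kills $W'$, then $\psi a$ kills $W$ and $\psi = \psi aa'$.
So $\psi a$ has the same image as $\psi$, and a lift of $\psi a$ through $L$ gives one of $\psi$.

\begin{theo}
\label{res: good}
Let $G$ be a finitely generated group such that no quotient of $G$ has an essential root splitting.
Then $G$ is good.
\end{theo}

\begin{proof}
Suppose not.
By Lemma~\ref{res: leaf}, no quotient of $G$ has a leaf.

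\smallskip\noindent\emph{A minimal counterexample.}
Consider an increasing chain of normal subgroups of $F$.
If the quotient by their union is good, so is the quotient by any member containing the finite set $W$.
By Zorn's lemma, $G$ has a quotient $\eta \colon F \onto L$ which is not good, while all proper quotients of $L$ are good.
Abelian groups are good, so $L$ is not abelian.

For $w \in F \setminus \ker\eta$, the group $L/\normal{\eta(w)}$ is good.
A morphism which lifts through it also lifts through $L$.
This gives the following fact.
\begin{enumerate}
\item[($\ast$)] There are a finite set $W_w \subset \ker\eta$ and $N_w$ such that no bad morphism of exponent at least $N_w$ kills $W_w \cup \{w\}$.
\end{enumerate}
Since $L$ is not good, some sequence of bad morphisms therefore converges to $\eta$.
Universal sentences pass to the limit, so $L$ is CSA and has no involution.

Suppose that $L = L_1 \ast L_2$ is a non-trivial free product.
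Both factors are perfect, since otherwise abelianizing one of them would produce a leaf.
Both are good, being proper quotients of $L$.
Choose epimorphisms $F_i \onto L_i$ and finite sets $W_i$ witnessing goodness, large enough that $F_i/\normal{W_i}$ is perfect.
A morphism defined on $F_1 \ast F_2$ which kills $W_1 \cup W_2$ is trivial or has non-abelian image on each $F_i$.
For large exponents it thus lifts through each $L_i$, hence through $L$.
This is a contradiction, so $L$ is freely indecomposable.

\smallskip\noindent\emph{Short morphisms.}
For each $k$, let $V_k$ be the set given by Proposition~\ref{res: covers}, enlarged so that the $V_k$ increase and exhaust $F \setminus \ker\eta$.
Let $W_k$ be given by the same proposition.
We choose it to contain the first $k$ elements of $\ker\eta$ in some enumeration, the sets $W_w$ for $w \in V_k$, and the set provided by equational noetherianity.

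Since $L$ is not good, $W_k$ is killed by bad morphisms of arbitrarily large exponent.
Fix such an exponent $n_k$, larger than $N_w$ for all $w \in V_k$, and large enough for Proposition~\ref{res: extension} to apply to $F/\normal{W_k}$.
Let $j$ be minimal such that some bad morphism $F \to \Gamma_j$ of exponent $n_k$ kills $W_k$.
By noetherianity, $j \geq 1$.
Let $\hat\pi \colon H_k \onto \Gamma_j$ be the Dehn extension of $\Gamma_{j-1} \onto \Gamma_j$.
It is commutative transitive by Lemma~\ref{res: root tree}.

Let $\mathcal H_k$ be the set of morphisms $h \colon F \to H_k$ which kill $W_k$ and such that $\hat\pi h$ is bad.
It is not empty, by Proposition~\ref{res: extension}.
Its members kill no element of $V_k$, by ($\ast$).
They have positive length, by Lemma~\ref{res: root tree} and the minimality of $j$.

We claim that $\mathcal H_k$ is stable under twists and folds of index $i \leq k$.
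Let $h' = h^{i,y}$ be obtained from $h \in \mathcal H_k$ by such a move.
It kills $W_k$, by Proposition~\ref{res: covers}.
For a fold, $\hat\pi h' = \hat\pi h$, which is bad.
For a twist, the same proposition shows that $h$ is also a twist of $h'$.
Hence $h$ and $h'$ have the same image.
Moreover, if $\hat\pi h'$ lifted through a morphism $L \to \Gamma$, then precomposing the latter with a Dehn twist of $L$ would give a lift of $\hat\pi h$.
So $\hat\pi h'$ is bad, which proves the claim.

Choose $h_k \in \mathcal H_k$ of minimal length.
The sequence $(h_k)$ converges to $\eta$, and no sequence of twists and folds of index at most $k$ shortens $h_k$.
This contradicts Proposition~\ref{res: shortening}.
\end{proof}

We can now prove Theorem~\ref{res: main}, in the relative form established in \cite{CS}.

\begin{coro}
\label{res: final}
Let $G$ be as in Theorem~\ref{res: good}, and let $V \subset G$ be finite.
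There is $N$ such that, for all odd $n \geq N$, every morphism $\phi \colon G \to \Gamma/\Gamma^n$ with non-abelian image has a lift $\tilde\phi \colon G \to \Gamma$ with $V \cap \ker\tilde\phi = V \cap \ker\phi$.
\end{coro}

\begin{proof}
Let $\eta \colon F \onto G$, $W$ and $N$ witness that $G$ is good.
Since $W$ is finite and $\Gamma/\Gamma^n$ is the direct limit of its approximations, $\phi\eta$ lifts to a morphism $F \to \Gamma_j$ killing $W$.
This morphism has non-abelian image, so it lifts through $G$.
Hence $\phi$ lifts.
For the relative statement, apply this to the finitely many quotients $G/\normal{V'}$ with $V' \subset V$, and take $V' = V \cap \ker\phi$.
\end{proof}

\begin{rema*}
A finitely generated perfect group has a finitely presented perfect cover.
For such groups, Theorem~\ref{res: main} follows from Theorem~\ref{res: fp} and equational noetherianity alone.
\end{rema*}

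\appendix

\section{Approximation of periodic groups}
\label{sec: appendix}

In this appendix we deduce Theorem~\ref{res: approx} from the construction of Delzant and Gromov \cite{DG}, as presented by Coulon \cite[Proposition~7.1 and its proof]{Cou14}.
We use it in the form where the constants are governed by a fixed integer $n_1$, while the exponent $n \geq n_1$ varies; see also \cite[Proposition~6.1]{Cou16} and \cite[Proposition~10.1]{CSt}.

The construction provides positive constants $\delta$, $\rho$, $a$, $D$ and $N_0$ depending only on $\Gamma$.
The radius $\rho$ can be taken as large as we wish compared with $\delta$, and we require $\rho \geq 10^5\delta$.
For odd $n \geq N_0$, the group $\Gamma/\Gamma^n$ is a direct limit of hyperbolic groups $\Gamma = \Gamma_0 \onto \Gamma_1 \onto \cdots$ with the following properties.
\begin{enumerate}
\item[(A1)] Every virtually cyclic subgroup of $\Gamma_j$ is cyclic, either infinite or of order dividing $n$.
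The group $\Gamma_j$ acts properly and cocompactly on a geodesic $\delta$-hyperbolic space $X$ (the rescaled space of \cite{Cou14}).
Its elements of infinite order have stable translation length at least $a$.
\item[(A2)] The kernel $K$ of $\Gamma_j \onto \Gamma_{j+1}$ is generated by the $g^n$, where $\group g$ runs over a conjugation-invariant family of maximal infinite cyclic subgroups, and $g$ has translation length at most $D$.
Each $\group g$ preserves a set $Y \subset X$ lying within $D$ of a geodesic between its fixed points at infinity.
\item[(A3)] The space $\dot X$ is obtained by gluing on each $Y$ a cone $Y \times [0,\rho]$ with apex $Y \times \{0\}$.
The distance $d$ between points $(y,s)$ and $(y',s')$ of the cone is given by
\[
\cosh d = \cosh s\cosh s'-\sinh s\sinh s'\cos\Big(\min\Big\{\pi,\frac{|y-y'|_Y}{\sinh\rho}\Big\}\Big),
\]
where $|\cdot|_Y$ is the induced length metric.
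\item[(A4)] The space $\bar X = \dot X/K$ is geodesic and $\delta$-hyperbolic, and $K \cap \group g = \group{g^n}$.
A non-trivial element of $K$ moves a point at distance $s$ from the apices by at least $\min\{2s,\rho/5\}$.
Away from the apices, $\dot X \to \bar X$ is a locally isometric covering \cite[Corollary~3.12, Propositions~3.15 and~6.7]{Cou14}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{res: approx}]
By (A1), $\Gamma_j$ has no involution.
Let $Z$ be the centralizer of an element $x \neq 1$.
If $Z$ is infinite, it contains an element of infinite order, which generates with $x$ a cyclic group.
Then $x$ has infinite order and $Z$ is virtually cyclic.
So $Z$ is cyclic in all cases.
Its normalizer is virtually cyclic, hence cyclic, hence equal to $Z$.
Thus $\Gamma_j$ is CSA.

Take $4\delta$ as the unit of length in $\dot X$ and $\bar X$, and the apices as cone points.
Triangles in $\bar X$ are then $1$-thin.
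The apices are at least $2\rho$ apart, and at distance at least $\rho$ from $X$.
The apex over $Y$ has stabilizer $\group g$, and distinct maximal abelian subgroups intersect trivially.
With (A4), this gives (F1)--(F3).

For (F4), fix $y_0 \in Y$.
By (A2), each point of $Y$ lies within $D'$ of the orbit $\group gy_0$, where $D'$ depends only on $D$ and $\delta$.
Let $\alpha(y,s)$ be the least integer $k$ for which $g^ky_0$ is closest to $y$.
Then $\alpha(gx) = \alpha(x)+1$, and (A1) gives
\[
a\,|\alpha(y,s)-\alpha(y',s')| \leq |y-y'|+2D'.
\]
The annulus lies within $\rho/3$ of the apex, where the metric of $\dot X$ agrees with that of the cone.
If two of its points are at most $10$ units apart, their distance is less than $s+s'$, so (A3) forces $|y-y'|<\pi\sinh\rho$.
A path of length at most $1000$ units splits into $100$ such steps.
Hence (F4) holds with $M = \max\{1,\,100(\pi\sinh\rho+2D')/a\}$, which depends on neither $n$ nor $j$.
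\end{proof}

\end{document}
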